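# A short proof that Lyubeznik numbers depend on the projective embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichelt, Saito and Walther proved that, in characteristic 0, the Lyubeznik numbers of the cone over a projective scheme can depend on the embedding. We give a short proof that uses neither perverse sheaves nor Hodge theory. Our example is a threefold made of two $\mathbb P^1$-bundles over $\mathbb P^1\times\mathbb P^1$ that meet along two disjoint sections. One of its Lyubeznik numbers is 3 or 2, according to whether or not the restrictions of the polarization to the two sections are proportional. A variant gives a normal example, which answers a question of Reichelt–Saito–Walther and of Wang.

## 1. Introduction

Let $K$ be a field and $R=K[x_1,\dots,x_n]$, with $\mathfrak m=(x_1,\dots,x_n)$. Let $X\subset\mathbb P^{n-1}_K$ be a closed subscheme with homogeneous ideal $I$ and affine cone $C$. The Lyubeznik numbers [L1] of $C$ are

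$$\lambda_{k,j}(C)=\dim_K\operatorname{Ext}^k_R\bigl(R/\mathfrak m,\;H^{n-j}_I(R)\bigr).$$

Lyubeznik [L2] asked whether they depend only on $X$.

**Known results.** The answer is yes in positive characteristic (Zhang [Z]) and for smooth $X$ (García López–Sabbah [GS], Switala [Sw]). Further positive cases are in [RSW] and [RWZ].

Reichelt, Saito and Walther [RSW, Theorem 1] showed that the answer is no over every field of characteristic 0. They constructed schemes $X$ with smooth irreducible components for which some $\lambda_{k,j}(C)$ with $k\ge2$ depends on the embedding. Here $j$ is the least dimension of a component of $C$, and $X$ can be equidimensional.

Their examples are products of two reducible schemes, with six components and dimension at least six. Their proof uses the Riemann–Hilbert correspondence and a Thom–Gysin sequence for perverse sheaves. The equidimensional case also uses weights in mixed Hodge theory. I know of no other proof. Wang [W] used their results to obtain irreducible, non-normal examples. Both papers leave the normal case open.

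**What is new.** We prove the following explicit form of the full theorem of [RSW].

**Theorem A.** *Let $K$ be a field of characteristic $0$ and let $k\ge2$. There is a reduced projective $K$-scheme $X$ of pure dimension $k+1$, with two irreducible components, both smooth, and with very ample line bundles $L_1,L_2,\dots$, such that the cone $C_a$ defined by $L_a$ satisfies*

$$\lambda_{k,k+2}(C_a)=\begin{cases}3&\text{if }a=1,\\ 2&\text{if }a\ge2.\end{cases}$$

*For $m>k+1$, both values also occur for cones over the non-equidimensional scheme $X\sqcup\mathbb P^m$.*

In both cases $k+2$ is the least dimension of a component of the cone. The proof occupies Sections 2 and 3. The simplification comes from the new example. It is a local complete intersection, so the Lyubeznik number is an ordinary Betti number, and one Mayer–Vietoris sequence computes that Betti number.

Section 4, which is not needed for Theorem A, settles the normal case. To my knowledge this case was open.

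**Theorem B.** *Let $K$ be a field of characteristic $0$ and let $k\ge2$. There is a normal, geometrically irreducible projective $K$-variety of dimension $k+2$ for which $\lambda_{k,k+3}(C)$ depends on the embedding.*

**Conventions.** All our schemes and embeddings are defined over $\mathbb Q$. Local cohomology and $\operatorname{Ext}_R(R/\mathfrak m,-)$ are computed by Čech and Koszul complexes, so they commute with field extension. The Lyubeznik numbers over $K$, $\mathbb Q$ and $\mathbb C$ therefore agree, and we compute them over $\mathbb C$. Singular cohomology has rational coefficients unless stated otherwise, and $b_i$ denotes a Betti number.

## 2. Lyubeznik numbers as Betti numbers

Besides basic local cohomology and algebraic topology, we use two classical facts. Let $D=R\langle\partial_1,\dots,\partial_n\rangle$ be the Weyl algebra over $\mathbb C$. Put $E=D/D\mathfrak m=\mathbb C[\partial_1,\dots,\partial_n]$. As an $R$-module, $E$ is the injective hull of $\mathbb C=R/\mathfrak m$.

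* **Kashiwara's lemma for a point** [HTT, Theorem 1.6.1]. A $D$-module supported at the origin is a direct sum of copies of $E$.
* **The algebraic de Rham theorem** [G]. For a smooth complex variety $U$, the hypercohomology of the algebraic de Rham complex $\Omega_U^\bullet$ is $H^*(U^{\rm an},\mathbb C)$.

The next lemma is known; see [GS] for smooth $X$, and [BB], [B] for local complete intersections. Counting copies of $E$ by de Rham cohomology goes back to Ogus [O]; see also [LSW, Theorem 3.1]. We include a full proof.

**Lemma.** *Let $X\subsetneq\mathbb P^{n-1}_{\mathbb C}$ be a local complete intersection of pure dimension $d$. Let $M$ be the intersection of its cone $C$ with the unit sphere $\mathbb S^{2n-1}\subset\mathbb C^n$. Then*

$$\lambda_{k,d+1}(C)=b_{d+1-k}(M)\qquad\text{for }2\le k\le d.$$

*Proof.* Let $c=n-d-1\ge1$ be the codimension, so that $H^q_I(R)=0$ for $q<c$. Away from the origin, $C$ is locally defined by $c$ equations. Hence for $q>c$ the $D$-module $H^q_I(R)$ is supported at the origin, and we can write

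$$H^q_I(R)\cong E^{\oplus\mu_q}\qquad(q>c).$$

*Step 1.* Since $\operatorname{Hom}_R(\mathbb C,\Gamma_I(-))=\operatorname{Hom}_R(\mathbb C,-)$ and $\Gamma_I$ preserves injectives, there is a spectral sequence

$$\operatorname{Ext}^p_R(\mathbb C,H^q_I(R))\Longrightarrow\operatorname{Ext}^{p+q}_R(\mathbb C,R).$$

As $E$ is injective, the nonzero terms lie in the row $q=c$ and the column $p=0$. So the only possible differential into or out of the positions $(0,c+k-1)$ and $(k,c)$ is the map $d_k$ from the first to the second. The abutment vanishes in degrees below $n$, and $c+k<n$. Hence $d_k$ is an isomorphism, and

$$\lambda_{k,d+1}(C)=\mu_{c+k-1}.\tag{1}$$

*Step 2.* Let $U=\mathbb A^n\setminus C$. The de Rham theorem gives a spectral sequence

$$H^q(U,\Omega^p_U)\Longrightarrow H^{p+q}(U^{\rm an},\mathbb C).$$

For $q\ge c$, row $q$ of its first page is the de Rham complex of the $D$-module $H^q(U,\mathcal O_U)=H^{q+1}_I(R)=E^{\oplus\mu_{q+1}}$. The de Rham complex of $E$ is the Koszul complex of $\partial_1,\dots,\partial_n$ on $\mathbb C[\partial_1,\dots,\partial_n]$. Its only cohomology is $\mathbb C$, in degree $n$.

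On the second page, each row $q\ge c$ is therefore concentrated in the last column $p=n$. No further differential enters or leaves the position $(n,q)$, and no other position of total degree $n+q$ contributes. Thus

$$\mu_{q+1}=b_{n+q}(U)\qquad(q\ge c).\tag{2}$$

*Step 3.* By (1) and (2),

$$\lambda_{k,d+1}(C)=b_{n+c+k-2}(U)=b_{2n-2-(d+1-k)}(U).$$

The space $U$ deformation retracts onto $\mathbb S^{2n-1}\setminus M$. By Alexander duality, the last number is $b_{d+1-k}(M)$. (Both degrees are positive, so reduced and unreduced Betti numbers agree.) ∎

The space $M$ is the unit circle bundle of $\mathcal O_X(-1)$. For a closed subvariety $Z\subset X$, write $M_Z$ for the part of $M$ over $Z$, and put $\ell=c_1(\mathcal O_Z(1))$. The Gysin sequence contains

$$H^1(Z)\to H^1(M_Z)\to H^0(Z)\xrightarrow{\ \ell\ }H^2(Z)\to H^2(M_Z)\to H^1(Z).$$

So if $Z$ is connected, $H^1(Z)=0$ and $\ell\ne0$, then

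$$H^1(M_Z)=0,\qquad H^2(M_Z)=H^2(Z)/\mathbb Q\ell.\tag{3}$$

## 3. Proof of Theorem A

The example reuses two ingredients of [RSW, §2]: gluing two smooth varieties along a divisor, and a $\mathbb P^1$-bundle with two disjoint sections. There they appear in separate factors of a product. Here we glue along the two sections themselves.

**The scheme.** Let $S=\mathbb P^1\times\mathbb P^{k-1}$ and $\Lambda=\mathcal O_S(-1,-1)$. Let $P\to S$ be the $\mathbb P^2$-bundle of lines in $\mathcal O\oplus\Lambda\oplus\Lambda^{2}$. Write its points as $[x:y:z]$, with $x,y,z$ in the fibres of the three summands. Define

$$X=\{\,y\,(xz-y^2)=0\,\}\subset P.$$

The equation makes sense because $xz$ and $y^2$ both lie in $\Lambda^2$.

Over an open subset of $S$ on which $\Lambda$ is trivial, $X$ is the product of that subset with a plane cubic, the union of a line and a smooth conic. So $X$ is a reduced local complete intersection of pure dimension $k+1$. Its components

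$$Y_1=\{y=0\},\qquad Y_2=\{xz=y^2\}$$

are $\mathbb P^1$-bundles over $S$, hence smooth. They meet along the two disjoint sections

$$S_0=\{y=z=0\},\qquad S_\infty=\{x=y=0\}.$$

**The embeddings.** The dual of $\mathcal O\oplus\Lambda\oplus\Lambda^2$ is globally generated, so this bundle is a subbundle of a trivial bundle. This gives a closed embedding

$$P\subset\mathbb P^1\times\mathbb P^{k-1}\times\mathbb P^N.$$

For $a\ge1$ let $L_a=\mathcal O(a,1,1)|_X$, and embed $X$ by the corresponding Segre–Veronese map. The tautological bundle $\mathcal O(0,0,-1)$ restricts to $\mathcal O$ on $S_0$ and to $\Lambda^2$ on $S_\infty$. Put $V=H^2(S)=\mathbb Q^2$. Then $\ell=c_1(L_a)$ restricts on the two sections to the following elements of $V$:

$$\alpha=(a,1)\ \text{ on }S_0,\qquad\beta=(a+2,3)\ \text{ on }S_\infty.$$

**The computation.** By the Lemma, $\lambda_{k,k+2}(C_a)=b_2(M)$.

The class $\ell$ has positive degree on the fibres of $Y_i\to S$. By Leray–Hirsch, $H^1(Y_i)=0$ and $H^2(Y_i)=V\oplus\mathbb Q\ell$. So (3) applies to $Y_1,Y_2,S_0,S_\infty$. The four circle bundles have $H^1=0$, and pull-back from $S$ gives

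$$H^2(M_{Y_i})=V,\qquad H^2(M_{S_0})=V/\mathbb Q\alpha,\qquad H^2(M_{S_\infty})=V/\mathbb Q\beta.$$

The compact semialgebraic sets $M_{Y_1}$ and $M_{Y_2}$ cover $M$ and meet in $M_{S_0}\sqcup M_{S_\infty}$. Their Mayer–Vietoris sequence reads

$$0\longrightarrow H^2(M)\longrightarrow V\oplus V\longrightarrow V/\mathbb Q\alpha\,\oplus\,V/\mathbb Q\beta,$$

where the last map is $(v,w)\mapsto(v-w,\,v-w)$. Its kernel consists of the pairs with $v-w\in\mathbb Q\alpha\cap\mathbb Q\beta$. Therefore

$$\lambda_{k,k+2}(C_a)=2+\dim(\mathbb Q\alpha\cap\mathbb Q\beta).$$

The vectors $(a,1)$ and $(a+2,3)$ are proportional exactly when $a=1$. So the value is $3$ for $a=1$ and $2$ for $a\ge2$.

**The non-equidimensional case.** Embed $X$ by $L_a$, and $\mathbb P^m$ linearly, in disjoint linear subspaces of some $\mathbb P^{n-1}$. Let $I$ and $J$ be their ideals, so that $I+J=\mathfrak m$. Put $q=n-k-2$.

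We have $H^q_{\mathfrak m}(R)=H^{q+1}_{\mathfrak m}(R)=0$. Also $H^q_J(R)=0$, because $J$ has $n-m-1<q$ generators. The Mayer–Vietoris sequence for local cohomology gives $H^q_{I\cap J}(R)\cong H^q_I(R)$. The computation above holds for every embedding of $X$ with $\mathcal O_X(1)=L_a$, so $\lambda_{k,k+2}$ is again $3$ for $a=1$ and $2$ for $a\ge2$. ∎

## 4. Proof of Theorem B

We replace the plane cubic by a normal quartic surface. Keep $S$, $\Lambda$ and $V$. Let $P$ now be the bundle of lines $[x:y:t:z]$ in $\mathcal O\oplus\Lambda\oplus\Lambda\oplus\Lambda^2$, and define

$$X=\{\,x^2z^2=y\,(y^3+t^3)\,\}\subset P.$$

Both sides of the equation lie in $\Lambda^4$.

The quartic in $\mathbb P^3$ with this equation is singular only at $[1:0:0:0]$ and $[0:0:0:1]$. By Serre's criterion it is normal over every field of characteristic 0. Being connected, it is then irreducible. Since $X\to S$ is Zariski locally trivial with this fibre, $X$ is a normal, geometrically irreducible local complete intersection of dimension $k+2$.

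Define $L_a=\mathcal O(a,1,1)|_X$ and $C_a$ as before, and put $\ell_a=c_1(L_a)$. By the Lemma, $\lambda_{k,k+3}(C_a)=b_3(M)$.

The involution $\sigma:z\mapsto-z$ preserves $L_a$. So multiplication by $\ell_a$ preserves the eigenspaces $H^*(X)^\pm$ of $\sigma$. Let $r(a)$ be its rank on $H^1(X)$, and let $r^\pm(a)$ be its rank on $H^2(X)^\pm$. The Gysin sequence

$$H^1(X)\xrightarrow{\ell_a}H^3(X)\to H^3(M)\to H^2(X)\xrightarrow{\ell_a}H^4(X)$$

gives

$$\lambda_{k,k+3}(C_a)=b_2(X)+b_3(X)-r(a)-r^+(a)-r^-(a).\tag{4}$$

**Claim.** *We have $r^-(1)=0$, and $r^-(a)=2$ for $a\ge2$.*

*Proof.* On the closed set $Z=\{xz=0\}\subset X$, the maps $z\mapsto e^{i\theta}z$ give a homotopy from the identity to $\sigma$. So $H^*(Z)^-=0$. Put $X^\circ=X\setminus Z$. The long exact sequence of the pair gives an isomorphism

$$H^*_c(X^\circ)^-\cong H^*(X)^-,$$

compatible with multiplication by $\ell_a$.

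On $X^\circ$ we have $x\ne0$ and $y\ne0$. Normalize $x=1$ and write $t=\tau y$ and $z=sy^2$, with scalars $\tau$ and $s$. This identifies

$$X^\circ=(\Lambda\setminus\text{zero section})\times B^\circ,\qquad B^\circ=\{s^2=1+\tau^3,\ s\ne0\},$$

with $\sigma$ acting by $s\mapsto-s$. The curve $B^\circ$ is an elliptic curve $B$ minus the four fixed points of this involution. Hence $H^*_c(B^\circ)^-=H^*(B)^-=H^1(B)\cong\mathbb Q^2$.

The first factor of $X^\circ$ is homeomorphic to $\Sigma\times\mathbb R$, where $\Sigma\to S$ is the unit circle bundle of $\Lambda$. The Künneth formula gives an isomorphism of $H^*(\Sigma)$-modules

$$H^*_c(X^\circ)^-\cong H^{*-2}(\Sigma)\otimes\mathbb Q^2.$$

The section $x$ trivializes $\mathcal O(0,0,1)$ on $X^\circ$. So $\ell_a|_{X^\circ}$ is the pull-back of $(a,1)\in V$. The map $\ell_a:H^2(X)^-\to H^4(X)^-$ is therefore a direct sum of two copies of

$$H^0(\Sigma)=\mathbb Q\longrightarrow H^2(\Sigma)=V/\mathbb Q\cdot(1,1),\qquad 1\mapsto(a,1),$$

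where $H^2(\Sigma)$ is computed as in (3). This map is zero exactly when $a=1$, which proves the Claim.

Finally we use semicontinuity of rank, as in [W, §2]. The matrices defining $r(a)$ and $r^+(a)$ have entries that are polynomials in $a$. A minor that is nonzero at $a=1$ is nonzero for all large $a$. Hence $r(a)\ge r(1)$ and $r^+(a)\ge r^+(1)$ for all large $a$. For such $a$, formula (4) and the Claim give

$$\lambda_{k,k+3}(C_a)\le\lambda_{k,k+3}(C_1)-2.\qquad∎$$
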